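\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\la}{\lambda}
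\newcommand{\al}{\alpha}
\newcommand{\ts}{\otimes}
\newcommand{\n}[1]{\lvert#1\rvert}
\newcommand{\cdt}{\hat\Omega^\circ}

\begin{document}
\title{Counting twisted Higgs bundles with chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Mozgovoy--O'Gorman formula for the Donaldson--Thomas invariants of twisted Higgs bundles on a curve, including its polynomiality statement.
\end{abstract}

\maketitle

\section{Introduction}
Fix a smooth, projective, geometrically connected curve $X$ of genus $g$ over $\bF_q$ and a line bundle $L$ of degree $\ell>2g-2$ on it.
An $L$-twisted Higgs bundle is a vector bundle $E$ with a map $\phi:E\to E\ts L$.
The semistable ones of rank $r$ and degree $d$ form a stack $\fM_L(r,d)$ with moduli space $\cM_L(r,d)$.
A formula counting them was predicted by Mozgovoy \cite{Moz}, following Hausel and Rodriguez-Villegas \cite{HRV} and Chuang, Diaconescu and Pan \cite{CDP}.
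It was established by Mozgovoy and O'Gorman \cite{MO}.
The purpose of this note is to give a simpler proof.

The proof in \cite{MO} rests on four earlier papers.
Schiffmann \cite{Sch} used Eisenstein series to express the count for $L=\omega_X$ through iterated residues, and Mozgovoy and Schiffmann \cite{MS} extended this to general $L$.
The resulting series differs from the predicted one.
Mellit \cite{Mel2} showed that a discrepancy of this kind disappears in a limit, using the integrality theory for Macdonald polynomials that he had developed in \cite{Mel1}.

We will use none of these theorems.
Instead we obtain the predicted series directly as a count.
The objects counted are chains, that is, graded Higgs bundles.
A simple recursion, applied to chains with a section, produces Young diagrams filled with nested divisors, and the hook formula sums them.
The same recursion, applied at the end of a chain, produces the number of Higgs bundles.
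A twisted trace on the quantum torus compares the two results.
Polynomiality is proved separately, by partial fractions and a difference equation.
Besides standard facts on bundles over curves, we quote only two classical identities for Young diagrams, \eqref{eq:gansner} and \eqref{eq:W}.

Several ideas are borrowed.
The plan of recovering Higgs bundles from framed objects by wall-crossing is due to \cite{CDP,Moz}, where it is conjectural, and it is the closest precedent for our proof.
According to \cite{Mel2}, Maulik and Pixton announced a rigorous version of such physical arguments for $L=\omega_X$; we know of no written account.
Chains were used to count Higgs bundles in \cite{GHS}.
Nested divisors appear, together with the hook formula, in Monavari's work on stable pairs \cite{Mon}.
Our trace serves as an elementary substitute for hyperbolic localization (see \cite{Des}).
Other sources are named where they are used.

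Let $[\,\cdot\,]$ be the volume and $\Log$ the plethystic logarithm (see \S\ref{sec:volume}).
The Donaldson--Thomas invariants $\Omega_{r,d}$ are given by
\begin{equation}\label{eq:DT}
\sum_{d/r=\tau}\Omega_{r,d}T^rz^d
=(q-1)\Log\Big(1+\sum_{d/r=\tau}(-q^{1/2})^{-\ell r^2}[\fM_L(r,d)]T^rz^d\Big),\qquad\tau\in\bQ.
\end{equation}
We write the zeta function of $X$ as
$$Z_X(t)=\frac{\prod_{i=1}^g(1-\al_it)(1-\al_i^{-1}qt)}{(1-t)(1-qt)}.$$

\begin{theorem}[{\cite[Theorem 1.1]{MO}}]\label{th:main}
Let $p=\ell-(2g-2)>0$. With $a=a(s)$ and $l=l(s)$ the arm and leg lengths of a box $s$, put
\begin{gather}
\cdt=\sum_\la T^{\n\la}\prod_{s\in\la}(-q^az^l)^p\,
\frac{\prod_{i=1}^g(q^a-\al_i^{-1}z^{l+1})(q^{a+1}-\al_iz^l)}{(q^a-z^{l+1})(q^{a+1}-z^l)},\label{eq:cdt}\\
\sum_{r\ge1}\Omega^\circ_r(q,z)T^r=(q-1)(1-z)\Log\cdt.\notag
\end{gather}
Then $\Omega_r^\circ\in\bZ[q,z,\al_1^{\pm1},\dots,\al_g^{\pm1}]$, and $\Omega_{r,d}=q^{pr/2}\Omega_r^\circ(q,1)$ for every $d\in\bZ$. For coprime $r,d$ this gives
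$$[\cM_L(r,d)]=(-1)^{pr}q^{(g-1)r^2+p\binom{r+1}2}\Omega_r^\circ(q,1).$$
\end{theorem}

\section{Preliminaries}

\subsection{Partitions}
We identify a partition $\la$ with its set of boxes $s=(i,j)$, where $i\ge1$ and $1\le j\le\la_i$, and denote its conjugate by $\la'$.
The box $s$ has arm length $a(s)=\la_i-j$, leg length $l(s)=\la'_j-i$, hook length $h(s)=a(s)+l(s)+1$ and content $c(s)=j-i$.
Note that $\sum_sa(s)=\sum_s(j-1)$ and $\sum_sl(s)=\sum_s(i-1)$.

A reverse plane partition of shape $\la$ is a map $\pi:\la\to\bN=\{0,1,\dots\}$ that weakly increases along rows and columns.
Gansner's form of the hook formula \cite{Gan} says that, for variables $y_c$ with $c\in\bZ$,
\begin{equation}\label{eq:gansner}
\sum_\pi\prod_{s\in\la}y_{c(s)}^{\pi(s)}=\prod_{(i,j)\in\la}\Big(1-\prod_{c=j-\la'_j}^{\la_i-i}y_c\Big)^{-1}.
\end{equation}

Put $x_s=q^{j-1}z^{i-1}$, $B_\la=\sum_{s\in\la}x_s$ and $\Delta=(1-q)(1-z)$. Let $*$ denote the substitution $(q,z)\mapsto(q^{-1},z^{-1})$.
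We will need the standard identity
\begin{equation}\label{eq:W}
W_\la:=\sum_{s\in\la}\big(q^{a+1}z^{-l}+q^{-a}z^{l+1}\big)=qzB_\la+B_\la^*-\Delta B_\la B_\la^*.
\end{equation}
It is proved by induction on the number of columns; see for example \cite[Lemma 2.1]{Mel2}.

\subsection{Volumes and plethystic operations}\label{sec:volume}
Objects are always counted up to isomorphism, with weight $1/\n\Aut$.
The volume of a finite type stack over $\bF_q$ is the sequence of its numbers of $\bF_{q^n}$-points.
It lies in the ring $\cV=\prod_{n\ge1}\bC$, which has Adams operations $\psi_m((v_n)_n)=(v_{mn})_n$.
On formal variables, $\psi_m$ acts by raising to the $m$-th power, and it is $\bC$-linear. We set
$$\Exp f=\exp\sum_{m\ge1}\frac{\psi_m(f)}m,\qquad \Log F=\sum_{m\ge1}\frac{\mu(m)}m\psi_m(\log F).$$
These maps are mutually inverse.
For an integral combination of monomials $w\ne1$ we have $\Exp[\sum n_ww]=\prod(1-w)^{-n_w}$. If the sum is finite, we read the product as a rational function.

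In \eqref{eq:cdt} the symbols $q,\al_i$ are variables.
They are evaluated in $\cV$ by $q^{1/2}\mapsto(q^{n/2})_n$ and $\al_i\mapsto(\al_i^n)_n$, which respects the Adams operations.

\subsection{Higgs bundles and chains}\label{sec:chains}
Put $M=\omega_X\ts L^{-1}$, so that $\deg M=-p<0$.
For vector bundles $E,F$ we write $\chi(E,F)=\dim\Hom(E,F)-\dim\Ext^1(E,F)$ and $\chi(E)=\chi(\cO_X,E)$.
Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(E,F\ts L)=-\chi(F,E\ts M)=p\rk E\rk F-\chi(F,E).
\end{equation}

A \emph{chain} is a Higgs bundle with a grading $E=\bigoplus_{k\in\bZ}E_k$ such that $\phi(E_k)\subset E_{k-1}\ts L$.
Morphisms of chains preserve the grading.
We call the indices $k$ vertices, and those with $E_k\ne0$ form the support of $E$.
The shift of $E$ is defined by $(\sigma E)_k=E_{k-1}$.

The rest of this subsection applies both to Higgs bundles and to chains. In these two cases we put, respectively,
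\begin{align*}
\langle Q,F\rangle&=-\ell\rk Q\rk F,& F^\dagger&=F\ts M^{-1},\\
\langle Q,F\rangle&=\sum_k\big(\chi(Q_k,F_k)-\chi(Q_k,F_{k-1}\ts L)\big),& F^\dagger&=\sigma F\ts M^{-1}.
\end{align*}
Consider the complex of sheaves $\mathcal Hom(Q,F)\to\mathcal Hom(Q,F\ts L)$, $f\mapsto\phi f-f\phi$. For chains we keep only the maps of degree $0$ in the first term and of degree $-1$ in the second.
Its Euler characteristic is $\langle Q,F\rangle$.
Its hypercohomology in degrees $0$ and $1$ is $\Hom(Q,F)$ and $\Ext^1(Q,F)$ \cite{GK}.
By Serre duality, its hypercohomology in degree $2$ is dual to $\Hom(F^\dagger,Q)$.
So the number of objects equipped with a subobject isomorphic to $F$, with quotient isomorphic to $Q$, is
\begin{equation}\label{eq:ext}
\frac{\n{\Ext^1(Q,F)}}{\n{\Hom(Q,F)}\,\n{\Aut F}\,\n{\Aut Q}}
=q^{-\langle Q,F\rangle}\frac{\n{\Hom(F^\dagger,Q)}}{\n{\Aut F}\,\n{\Aut Q}}.
\end{equation}

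Every object has a Harder--Narasimhan (HN) filtration for the slope $\deg/\rk$.
The operation $\dagger$ preserves semistability and raises slopes by $p$. Hence
\begin{equation}\label{eq:vanish}
\Hom(F^\dagger,Q)=0\quad\text{if all HN slopes of $F$ exceed all HN slopes of $Q$.}
\end{equation}
If an object is semistable, then consecutive HN slopes of its underlying vector bundle differ by at most $\n\ell$.
Indeed, at a larger gap the corresponding subbundle would be $\phi$-invariant, and graded in the case of a chain, so it would destabilize.

\section{Bounded Higgs bundles}
Fix $R\ge1$. Throughout this section we discard all terms of rank greater than $R$; in particular $T^{R+1}=0$.
Call a vector bundle \emph{bounded} if its HN slopes are at least $-R\n\ell$.
A Higgs bundle or a chain is bounded if its underlying vector bundle is.
There are finitely many bounded bundles of given rank and degree.
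Boundedness is preserved by extensions and by tensoring with $M^{-1}$, and it passes from $E$ to $F$ along any generically surjective map $E\to F$.

Put $\tau_0=R\n\ell+2g$. By the last remark of \S\ref{sec:chains}, for a Higgs bundle or chain $F$ of rank at most $R$,
\begin{equation}\label{eq:tau}
\text{if all HN slopes of $F$ are $\ge\tau_0$, then $F$ is bounded and $H^1(X,F)=0$.}
\end{equation}

A series will be called \emph{finite} if it has finitely many terms.
We argue over $\bF_q$, but the arguments apply over every $\bF_{q^n}$, and the degrees occurring in our finite series are bounded in terms of $g,\ell,R$ only.
Thus the resulting identities between series in $T,t$ hold with coefficients in~$\cV$.

Our aim is to compare the two series
\begin{gather*}
\Theta(T,t)=\sum_{(E,\phi)\text{ bounded}}\frac{(-q^{1/2})^{-\ell r^2}}{\n{\Aut(E,\phi)}}(q^{-p/2}T)^rt^{\chi(E)},\qquad r=\rk E,\\
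\cH(T,t)=\sum_\la T^{\n\la}\prod_{s\in\la}(-q^at^{a-l})^p\,t^{(1-g)(2l+1)}Z_X(q^at^h).
\end{gather*}
The first sum runs over Higgs bundles. The second series was introduced in \cite{Moz}.

\begin{theorem}\label{th:wall}
The series $\cH(T,t)\,\Theta(T,t)/\Theta(T,qt)$ is finite.
\end{theorem}

\subsection{Two formulas for $\Theta$}
The next two lemmas are variants of the first steps of \cite{Sch,MS}. We prove them in full.

\begin{lemma}\label{lm:DT}
For $1\le r\le R$ and $d\gg0$, the coefficient of $T^rt^{d+r(1-g)}$ in $(q-1)\Log\Theta$ equals $q^{-pr/2}\Omega_{r,d}$.
\end{lemma}
\begin{proof}
Let $F\subset E$ be the part of the HN filtration of a Higgs bundle with slopes $\ge\tau_0$.
By \eqref{eq:tau}, $E$ is bounded if and only if $E/F$ is.
The factor $q^{-\langle Q,F\rangle}$ in \eqref{eq:ext} is cancelled by the weights $(-q^{1/2})^{-\ell r^2}$.
So \eqref{eq:ext} and \eqref{eq:vanish} give $\Theta=\Theta_{<\tau_0}\prod_{\tau\ge\tau_0}\Theta_\tau$.
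Here $\Theta_\tau$ counts all semistable Higgs bundles of slope $\tau$, and $\Theta_{<\tau_0}$ counts the bounded Higgs bundles with HN slopes $<\tau_0$.
The series $\Theta_{<\tau_0}$ is finite, hence so is its plethystic logarithm.
It remains to apply \eqref{eq:DT} to each $\Theta_\tau$.
\end{proof}

A \emph{tower} $G$ is a sequence of bounded bundles $G_0,G_1,\dots$, almost all zero, with generically surjective maps $\theta_k:G_k\to G_{k+1}\ts M$.
We write $r_k=\rk G_k$ and $r=\sum r_k$.

\begin{lemma}\label{lm:tower}
We have
$$\Theta=\sum_{G}\frac{(-1)^{pr}}{\n{\Aut G}}\,q^{p\sum_k\binom{r_k}2-\sum_k\chi(G_k,G_{k+1}\ts M)}\,T^rt^{\sum_k\chi(G_k)}.$$
\end{lemma}
\begin{proof}
Serre duality gives $\n{\Hom(E,E\ts L)}=q^{(\ell+1-g)r^2}\n{\Hom(E,E\ts M)}$.
Therefore $\Theta$ counts pairs $(E,\theta)$, where $E$ is bounded and $\theta:E\to E\ts M$, with weight $(-1)^{pr}q^{p\binom r2}T^rt^{\chi(E)}$.
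As $\deg M<0$, the map $\theta$ is nilpotent.
Let $E^k\subset E$ be the saturation of the image of $\theta^k:E\ts M^{-k}\to E$.
The quotients $G_k=E^k/E^{k+1}$ form a tower. Conversely, $E$ is bounded if all $G_k$ are.
It suffices to show that the number of pairs $(E,\theta)$, with an identification of their tower with a given $G$, is
\begin{equation}\label{eq:fibre}
q^{-\sum_k\chi(G_k,G_{k+1}\ts M)-p\sum_{j<k}r_jr_k}.
\end{equation}

We use induction on the length of $G$. Fix a pair $(E^1,\theta')$ with tower $G_1,G_2,\dots$.
To obtain $(E,\theta)$ we must choose an extension, of class $\xi\in\Ext^1(G_0,E^1)$, and the middle arrow of a commutative diagram
$$\begin{array}{ccccccccc}
0&\to&E^1&\to&E&\to&G_0&\to&0\\
&&\downarrow{\scriptstyle\theta'}&&\downarrow{\scriptstyle\theta}&&\downarrow{\scriptstyle\theta_0}\\
0&\to&E^2\ts M&\to&E^1\ts M&\to&G_1\ts M&\to&0.
\end{array}$$
Any such arrow is generically surjective, so the tower of $(E,\theta)$ is $G$.
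The arrow exists exactly when $\theta'_*\xi$ is the pullback of the lower row along $\theta_0$, and the choices then form a torsor over $\Hom(G_0,E^2\ts M)$.
Since $\theta'$ is generically surjective, $\theta'_*:\Ext^1(G_0,E^1)\to\Ext^1(G_0,E^2\ts M)$ is surjective.
Each extension has $\n{\Hom(G_0,E^1)}$ automorphisms, so the number of choices is
$$\frac{\n{\Ext^1(G_0,E^1)}}{\n{\Ext^1(G_0,E^2\ts M)}}\cdot\frac{\n{\Hom(G_0,E^2\ts M)}}{\n{\Hom(G_0,E^1)}}
=q^{-\chi(G_0,G_1\ts M)-pr_0\rk E^1}.$$
This proves \eqref{eq:fibre}.
\end{proof}

\subsection{Quantum torus and trace}
To a bounded chain $E$ attach a symbol $e^E$ that depends only on its class $(\rk E_k,\deg E_k)_k$.
Let $\bT$ be the space of possibly infinite linear combinations of these symbols, each combination being supported in some finite interval of vertices.
It is an algebra under
$$e^Fe^Q=q^{-\langle Q,F\rangle}e^{F\oplus Q}.$$
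An element with constant term $1$ is invertible, and if it is finite then so is its inverse.
The algebra $\bT$ has automorphisms
$$\sigma(e^E)=e^{\sigma E},\qquad\eta(e^E)=q^{\chi(E_0)}e^E,\qquad\vartheta(e^E)=q^{\sum_{k>0}\chi(E_k)}e^E,$$
which satisfy $\vartheta\sigma=\sigma\vartheta\eta$.
Define a linear map from $\bT$ to series in $T,t$, term by term, by
$$\tr(e^E)=(-1)^{pr}q^{p\sum_k\binom{\rk E_k}2}T^rt^{\chi(E)},\qquad r=\rk E.$$
It follows from \eqref{eq:RR} that
\begin{gather}
\tr(e^{F^1}\cdots e^{F^m})=q^{\sum_{i<j}\kappa(F^i,F^j)}\prod_j\tr(e^{F^j}),\label{eq:kappa}\\
\kappa(E,F)=\sum_k\big(\chi(E_k,F_k\ts L)+\chi(F_k,E_{k-1}\ts L)\big).\notag
\end{gather}

\begin{lemma}\label{lm:trace}
For $u,v\in\bT$ we have $\tr(uv)=\tr(v\,\sigma(u))$.
If the supports of $u$ and $v$ are at distance at least $2$, then $\tr(uv)=\tr(u)\tr(v)$.
\end{lemma}
\begin{proof}
We have $\kappa(E,F)=\kappa(F,\sigma E)$, and $\kappa(E,F)=0$ for supports at distance at least $2$.
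\end{proof}

\subsection{A recursion}
For a finite interval $I\subset\bZ$ and a chain $V$ put
$$A_I(V)=\sum_E\frac{\n{\Hom(V,E)}}{\n{\Aut E}}e^E,\qquad A_I=A_I(0),$$
where $E$ runs over the bounded chains supported in $I$.

\begin{lemma}\label{lm:rec}
If $V$ is bounded and supported in $I$, then
$$A_I(V)=\sum_{V\to F}e^FA_I(F^\dagger).$$
The sum is over generically surjective maps of chains $V\to F$, up to isomorphism of $F$, and includes $F=0$.
\end{lemma}
\begin{proof}
Given $V\to E$, let $F$ be the saturation of its image.
Thus a map $V\to E$ amounts to a subchain $F\subset E$ with locally free quotient $Q$, together with a generically surjective map $V\to F$.
The chain $F$ is automatically bounded, so $E$ is bounded if and only if $Q$ is.
The group $\Aut F$ acts freely on the generically surjective maps $V\to F$.
Now sum \eqref{eq:ext} over $Q$.
\end{proof}

The chain $F^\dagger$ is again bounded, so the lemma can be iterated as long as the supports stay in $I$.
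Each nonzero $F$ raises the rank, and after at most $R$ steps we get
\begin{equation}\label{eq:iter}
A_I(V)=\Big(\sum e^{F^1}\cdots e^{F^m}\Big)A_I.
\end{equation}
The sum is over $m\ge0$ and over sequences of generically surjective maps $V\to F^1$, $(F^j)^\dagger\to F^{j+1}$ to nonzero chains.

Put $N=2R$, $A=A_{[-N,N]}$ and $\tilde A=A_{[-N,N+1]}$, so that $\sigma A=A_{[1-N,N+1]}$.
These intervals are long enough for both uses of \eqref{eq:iter} below.

\begin{lemma}\label{lm:ends}
We have $A\,\sigma(A)^{-1}=CB$, where $B$ is supported at vertices $\le-R-1$, $C$ is supported at vertices $\ge R+2$, and
$$\tr B=\Theta,\qquad\tr C=\Theta^{-1}.$$
\end{lemma}
\begin{proof}
Put $B=\tilde A\,\sigma(A)^{-1}$ and $C=A\tilde A^{-1}$.
In a chain counted by $\tilde A$, the component $G_0=E_{-N}$ is a subchain. So \eqref{eq:ext} gives
$$\tilde A=\sum_{G_0}\frac{e^{G_0}}{\n{\Aut G_0}}A_{[1-N,N+1]}(G_0^\dagger).$$
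By \eqref{eq:iter}, $B$ is the sum of $e^{G_0}e^{G_1}\cdots/\n{\Aut G}$ over all towers, with $G_k$ placed at the vertex $k-N$.
This gives the support of $B$.
We have $\kappa(G_k,G_{k+1})=-\chi(G_k,G_{k+1}\ts M)$ by \eqref{eq:RR}.
Hence $\tr B=\Theta$ by \eqref{eq:kappa} and Lemma \ref{lm:tower}.

For $R+1\le v\le N+1$, let $\pi_v$ be the algebra endomorphism of $\bT$ that kills $e^E$ if $E_v\ne0$ and fixes it otherwise.
A chain with $E_v=0$ is the direct sum of its parts on the two sides of $v$. Therefore
$$\pi_v(A)=A_{[v+1,N]}A_{[-N,v-1]},\qquad\pi_v(\tilde A)=A_{[v+1,N+1]}A_{[-N,v-1]},$$
and $\pi_v(C)$ is supported at vertices $>v$.
A chain of rank at most $R$ vanishes at one of these $R+1$ vertices $v$, which gives the support of $C$.
Finally, $\tr C\cdot\tr B=\tr(A\,\sigma(A)^{-1})=1$ by Lemma \ref{lm:trace}.
\end{proof}

\subsection{Chains with a section}
Let $V$ be the chain with $V_{-k}=L^{-k}$ for $0\le k<R$ and identity maps between these components. It is bounded.
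For a chain $E$ of rank at most $R$ we have $\phi^R=0$, and hence $\Hom(V,E)=H^0(X,E_0)$. Put
$$P=A_{[-N,N]}(V)\,A^{-1}.$$
We compute $P$ in two ways, as in the Hall algebra approach to stable pairs \cite{Bri}.

\begin{lemma}\label{lm:finite}
We have $PA=\eta(A)K$ for some finite $K\in\bT$.
\end{lemma}
\begin{proof}
We have $PA=\eta(A')$, where $A'=\sum_E\n{H^1(X,E_0)}\,e^E/\n{\Aut E}$.
Cut the HN filtration of a chain $E$ at $\tau_0$, as in Lemma \ref{lm:DT}, and let $Q$ be the quotient.
By \eqref{eq:tau}, $E$ is bounded if and only if $Q$ is, and $H^1(X,E_0)=H^1(X,Q_0)$.
So \eqref{eq:ext} and \eqref{eq:vanish} give $A=A_{\ge\tau_0}A_{<\tau_0}$ and $A'=A_{\ge\tau_0}A'_{<\tau_0}$, where the subscripts restrict the HN slopes.
Both right-hand factors are finite. Take $K=\eta(A_{<\tau_0}^{-1}A'_{<\tau_0})$.
\end{proof}

\begin{proposition}\label{pr:hook}
The element $P$ is supported in $[1-R,R-1]$, and $\tr\vartheta(P)=\cH$.
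\end{proposition}
\begin{proof}
The element $P$ is the sum in \eqref{eq:iter}.
A generically surjective map from a line bundle $J$ to a nonzero bundle is an inclusion $J\to J(D)$, for a unique effective divisor $D$.
It follows that the sequences $F^1,\dots,F^m$ correspond to partitions $\la$ filled with effective divisors $D_{ij}$ that weakly increase along rows and columns.
The chain $F^j$ is read from the $j$-th column. At the vertex $j-i$ it has the line bundle
$$F_{ij}=L^{1-i}\ts M^{1-j}(D_{ij}),\qquad\deg F_{ij}=(1-i)\ell+(j-1)p+d_{ij},$$
where $d_{ij}=\deg D_{ij}$. This gives the support of $P$.
By \eqref{eq:kappa}, such a sequence contributes $(-1)^{p\n\la}q^\delta t^\chi T^{\n\la}$ to $\tr\vartheta(P)$, where
$$\chi=\sum_{s\in\la}\chi(F_s)=\sum_{s\in\la}\big(p(a-l)+(1-g)(2l+1)+d_s\big),\qquad
\delta=\sum_{j'<j}\kappa(F^{j'},F^j)+\sum_{c(s)>0}\chi(F_s).$$

To find $\delta$, fix a box $(i,j)$ and collect the terms that pair it with the column $j'=j-k$.
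For $1\le k<\min(i,j)$ they give
$$\chi(F_{i-k,j-k},F_{ij}\ts L)+\chi(F_{ij},F_{i-k+1,j-k}\ts L)=p+d_{i-k+1,j-k}-d_{i-k,j-k}.$$
If $j>i$, there is one more term, with $k=i$. Together with the summand $\chi(F_{ij})$ it gives
$$\chi(F_{ij})+\chi(F_{ij},F_{1,j-i}\ts L)=(j-i)p+d_{1,j-i}.$$
In either case the multiples of $p$ add up to $(j-1)p$.

Now sum over all boxes. The coefficient of $d_{ij}$ is the alternating count of those boxes of the staircase $(i,j+1),(i+1,j+1),(i+1,j+2),\dots$ that lie in $\la$.
It is $0$ if the last box of $\la$ on the diagonal through $(i,j)$ ends a row, and $1$ otherwise. Thus
$$\delta=\sum_{s\in\la}\big(pa(s)+\epsilon_{c(s)}d_s\big),\qquad
\epsilon_c=\begin{cases}0&\text{if $c=\la_k-k$ for some $k$,}\\1&\text{otherwise.}\end{cases}$$

Put $y_c=q^{\epsilon_c}t$.
For $s=(i,j)$, the interval $[j-\la'_j,\la_i-i]$ has $h$ elements. It contains $\la_k-k$ exactly for the $l+1$ indices $i\le k\le\la'_j$.
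So the product of the $y_c$ over this interval is $q^at^h$.
A filling $(D_s)$ is a choice of a reverse plane partition at every closed point $x\in X$, almost all of them zero.
Hence \eqref{eq:gansner} gives
$$\sum_{(D_s)}\prod_{s\in\la}y_{c(s)}^{d_s}=\prod_{x\in X}\prod_{s\in\la}\frac1{1-(q^at^h)^{\deg x}}=\prod_{s\in\la}Z_X(q^at^h).$$
Together with the factors that do not involve the $d_s$, this is the term of $\cH$ indexed by $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wall}]
Lemmas \ref{lm:ends} and \ref{lm:finite} give $PCB=\eta(A)\,K\,\sigma(A)^{-1}$.
Apply $\vartheta$ and put $u=\vartheta\eta(A)$. Since $\vartheta\sigma=\sigma\vartheta\eta$, we obtain
$$\vartheta(P)\,\vartheta(C)\,\vartheta(B)=u\,\vartheta(K)\,\sigma(u)^{-1}.$$
Take traces using Lemma \ref{lm:trace}.
On the right we get the finite series $\tr\vartheta(K)$.
On the left the three supports are at distance at least $2$ from each other.
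As $C$ is supported at positive vertices and $B$ at negative ones, we get $\cH(T,t)\cdot\Theta(T,qt)^{-1}\cdot\Theta(T,t)$.
\end{proof}

\section{Main result}

\subsection{Admissibility}
In this subsection $q,z,\al_i$ are variables, and $c_\la$ is the coefficient attached to $\la$ in \eqref{eq:cdt}.
The prime factors of its denominator over $\bC$ have the form
$$q-\zeta,\qquad z-\zeta,\qquad q^i-\zeta z^j,$$
where $\zeta$ is a root of unity and $i,j>0$ are coprime.
We first remove the factors of the third kind.
The summation formulas \eqref{eq:corners} used for this are familiar from work on Pieri coefficients (cf.\ \cite{GT}).

\begin{lemma}\label{lm:mixed}
For every $n$, the sum $\sum_{\n\la=n}c_\la$ has no pole along $q^i=\zeta z^j$.
\end{lemma}
\begin{proof}
Let $\cO$ be the ring of rational functions in $q,z,\al_1,\dots,\al_g$ with no pole along this divisor.
Call a function on the partitions of $n$ \emph{tautological} if it is given by a symmetric polynomial over $\cO$ in the $x_s$, $s\in\la$.
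If a function $f$ takes finitely many values $c$, all of them units of $\cO$, then $1/f$ is a polynomial in $f$ over $\cO$, because $\prod_c(1-f/c)=0$.
Taking $f=\prod_sx_s$, we see that symmetric Laurent polynomials are tautological.
So is $1/(\Delta B_\la^*)$, since $\Delta$ is a unit and $B_\la^*\to1$ as $q,z\to\infty$ along the divisor.

Put $w_\la=\Exp[W_\la]$. Then
$$c_\la=w_\la\prod_{s\in\la}(-x_s)^{p+g-1}\prod_{k=1}^g\al_k^n\Exp[-W_\la/\al_k].$$
By Newton's identities, $\Exp[-W_\la/\al_k]$ is a fixed polynomial in the $\psi_m(W_\la/\al_k)$, so it is tautological by \eqref{eq:W}.
It is therefore enough to prove that $\sum_{\n\la=n}w_\la f(\la)\in\cO$ for all tautological $f$.
We use induction on $n$, the case $n=0$ being trivial.

We have
$$D_\la:=1-\Delta B_\la=\sum_{s\text{ addable}}x_s-qz\sum_{s\text{ removable}}x_s,$$
and the monomials on the right are distinct.
Suppose that $\nu$ is obtained from $\la$ by adding a box $s$, and write $x=x_s$.
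Then \eqref{eq:W} gives $W_\nu-W_\la=D_\la/x+qzxD_\nu^*$. Hence
$$w_\nu v_{\la\nu}=w_\la u_{\la\nu},\qquad\text{where}\quad u_{\la\nu}=\Exp[D_\la/x-1],\quad v_{\la\nu}=\Exp[-qzxD_\nu^*-1].$$
These factors occur in two partial fraction expansions in a variable $y$:
$$\Exp[yD_\la]=\sum_\nu\frac{u_{\la\nu}}{1-xy},\qquad
\Exp[-qzyD_\nu^*]=-qzy+\mathrm{const}+\sum_\la\frac{v_{\la\nu}}{1-y/x}.$$
For the polynomial parts, note that the first function vanishes at $y=\infty$.
The second equals $(1-qzy)\Exp[y\Delta B_\nu^*]$, and its last factor tends to $1$ there.
Comparing coefficients of powers of $y$, we get
\begin{equation}\label{eq:corners}
\sum_\nu u_{\la\nu}x^k=[y^k]\Exp[yD_\la]\quad(k\ge0),\qquad\sum_\la\frac{v_{\la\nu}}x=\Delta B_\nu^*.
\end{equation}
The second formula yields
$$\sum_{\n\nu=n}w_\nu f(\nu)=\sum_{\n\la=n-1}w_\la\sum_\nu u_{\la\nu}\,\frac{f(\nu)}{x\Delta B_\nu^*}.$$
The last fraction is a polynomial in $x$ whose coefficients are tautological functions of $\la$.
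By the first formula the inner sum is tautological, and the induction hypothesis applies.
\end{proof}

The next lemma treats roots of unity.
It is a version of the admissibility theorem of Kontsevich and Soibelman \cite{KS}. The idea of proving such results by difference equations is taken from \cite{GSWZ}.
For $m\in\bN^R$ and $I\subset\{1,\dots,R\}$ put $m(I)=\sum_{k\in I}m_k$.

\begin{lemma}\label{lm:roots}
Let $F=\sum_{m\in\bN^R}c(m)T_1^{m_1}\cdots T_R^{m_R}$, where
$$c(m)=\prod_{k=1}^R\prod_{l=0}^{m_k-1}(1-z^{l+1})^{-1}\cdot\prod_{(I,u,v,\pm)}\ \prod_{l=0}^{m(I)-1}(u-vz^l)^{\pm1}.$$
Here $(I,u,v,\pm)$ runs over a fixed finite list, $v$ is a monomial in $q,z,\al_i^{\pm1}$ with coefficient $1$, and $u$ is either $0$ or such a monomial with $u/v\notin z^\bZ$.
Then the coefficients of $(1-z)\Log F$, as functions of $z$, have no poles at roots of unity.
\end{lemma}
\begin{proof}
Now let $\cO$ be the ring of rational functions with no poles at roots of unity in $z$.
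The factors $u-vz^l$, $l\in\bZ$, are units of $\cO$.
Add the entries $(\{k\},1,z,-)$ to the list, to account for the first product in $c(m)$.
With $y_I=\prod_{j\in I}y_j$, define polynomials in $y=(y_1,\dots,y_R)$ by
$$U^-_{k,n}=\prod_{(I,u,v,-),\,k\in I}\ \prod_{i=1}^{n}(u-vz^{-i}y_I),\qquad
U^+_{k,n}=\prod_{(I,u,v,+),\,k\in I}\ \prod_{i=0}^{n-1}(u-vz^iy_I).$$
Write $z^m=(z^{m_1},\dots,z^{m_R})$.
If $m_k<n$, then $U^-_{k,n}(z^m)=0$.
Otherwise $U^-_{k,n}(z^m)c(m)=U^+_{k,n}(z^{m'})c(m')$, where $m'$ is obtained from $m$ by lowering $m_k$ by $n$.
In terms of the substitutions $S_j:T_j\mapsto zT_j$ this means
\begin{equation}\label{eq:diff}
\frac{U^-_{k,n}(S)F}F=T_k^n\,\frac{U^+_{k,n}(S)F}F.
\end{equation}
Write $\log F=\sum_mf_mT^m$. For $b\in\bN^R$ we have
\begin{equation}\label{eq:ratio}
S^bF/F=\exp\sum_m(z^{b\cdot m}-1)f_mT^m.
\end{equation}

\emph{Step 1: $(1-z^{m_k})f_m\in\cO$ for all $m$ and $k$.}
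We use induction on $\n m=\sum m_k$.
By the induction hypothesis, the coefficients of \eqref{eq:ratio} in degrees less than $\n m$ lie in $\cO$, and the coefficient of $T^m$ is $(z^{b\cdot m}-1)f_m$ modulo $\cO$.
Since $U^-_{k,1}(1,\dots,1)=0$, equation \eqref{eq:diff} with $n=1$ gives $U^-_{k,1}(z^m)f_m\in\cO$.
But $U^-_{k,1}(z^m)$ is $1-z^{m_k}$ times a unit.

Consequently the series \eqref{eq:ratio} have coefficients in $\cO$, and $\log F$ has at most a simple pole at each root of unity $\zeta$.
Put $\rho_\zeta=\Res_{z=\zeta}(\log F)\,dz/z$.

\emph{Step 2: $\rho_\zeta=\psi_n(\rho_1)/n^2$ if $\zeta$ has order $n$.}
Set $z=\zeta$ in \eqref{eq:diff}.
Each inner product in $U^\pm_{k,n}$ becomes $u^n-v^ny_I^n$, so only the operators $S^{nb}$ remain.
By \eqref{eq:ratio}, $S^{nb}F/F$ becomes $Y^b$, where $Y_k=\exp(nT_k\,\partial\rho_\zeta/\partial T_k)$.
Let $\bar u,\bar v$ be the values of $u,v$ at $z=1$.
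Separating the entry $(\{k\},1,z,-)$, we find
$$1-Y_k=T_k^n\prod_{(I,u,v,\pm),\,k\in I}(\bar u^n-\bar v^nY_I)^{\pm1},\qquad1\le k\le R,$$
with the product taken over the original list.
As $\bar u^n\ne\bar v^n$, this system has a unique solution in power series with constant term $1$.
It is obtained by applying $\psi_n$ to the system for $\zeta=1$.
Therefore $nT_k\,\partial\rho_\zeta/\partial T_k=\psi_n(T_k\,\partial\rho_1/\partial T_k)$ for all $k$, which is the claim.

\emph{Step 3.}
Let $\zeta$ have order $n>1$. The order of $\zeta^j$ is $\operatorname{lcm}(j,n)/j$, so Step 2 gives
$$\Res_{z=\zeta}(\Log F)\frac{dz}z=\sum_{j\ge1}\frac{\mu(j)}{j^2}\psi_j(\rho_{\zeta^j})
=\sum_{j\ge1}\mu(j)\frac{\psi_{\operatorname{lcm}(j,n)}(\rho_1)}{\operatorname{lcm}(j,n)^2}.$$
Choose a prime $\pi$ dividing $n$. For $j$ prime to $\pi$, the terms indexed by $j$ and $\pi j$ cancel, so the residue is zero.
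All poles of $\Log F$ at roots of unity are at most simple, and the lemma follows.
\end{proof}

\begin{proposition}\label{pr:poly}
We have $\Omega_r^\circ\in\bZ[q,z,\al_1^{\pm1},\dots,\al_g^{\pm1}]$.
\end{proposition}
\begin{proof}
By Lemma \ref{lm:mixed}, the denominators of the coefficients of $\cdt$ involve only factors $q-\zeta$ and $z-\zeta$.
The Adams operations preserve this property, so it holds for $\Omega_r^\circ$ too.

Write $c_\la=\prod_s\Phi_{a(s)}(z^{l(s)})$, where
$$\Phi_a(y)=(-q^ay)^p\,\frac{\prod_{i}(q^a-\al_i^{-1}zy)(q^{a+1}-\al_iy)}{(q^a-zy)(q^{a+1}-y)}.$$
Take $R\ge r$. If $\la_1\le R$ and $\la$ has $m_k$ rows of length $k$, then grouping the boxes by their column $j$ and the length $k$ of their row gives
$$c_\la=\prod_{1\le j\le k\le R}\ \prod_{l=m([j,k-1])}^{m([j,k])-1}\Phi_{k-j}(z^l).$$
Each inner product is a ratio of two products starting at $l=0$.
So $c_\la$ has the form required in Lemma \ref{lm:roots}, the first product there coming from the factor $1-zy$ of $\Phi_0$.
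Substituting $T_k=T^k$, we see that $\Omega_r^\circ$ has no poles at $z=\zeta$.
Since $c_\la(q,z)=c_{\la'}(z,q)$, it has none at $q=\zeta$ either.
Thus $\Omega_r^\circ$ is a polynomial in $q,z,\al_i^{\pm1}$.

Finally, every $c_\la$ has an expansion in $\bZ[\al_1^{\pm1},\dots,\al_g^{\pm1}](\!(z)\!)[\![q]\!]$.
By induction on the degree in $T$, the series $\cdt$ is then a product of integer powers of factors $1-w$, with $w$ a monomial.
So $\Log\cdt$ has integer coefficients.
\end{proof}

\subsection{Proof of the main theorem}
The first assertion of Theorem \ref{th:main} is Proposition \ref{pr:poly}.
For the second we use the substitution $(q,z)\mapsto(qt,t^{-1})$, as in \cite[\S4.3]{MO}.
It commutes with the Adams operations and sends
$$(q^a-\al^{-1}z^{l+1})(q^{a+1}-\al z^l)\quad\text{to}\quad t^{-2l-1}(1-\al q^at^h)(1-\al^{-1}q^{a+1}t^h).$$
Taking $\al=\al_i$ and $\al=1$, we see that it sends $\cdt$ to $\cH$. Hence
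\begin{equation}\label{eq:H}
\Log\cH=\sum_{r\ge1}\frac{H_r(t)}{(1-t)(1-qt)}T^r,\qquad H_r(t)=t\,\Omega_r^\circ(qt,t^{-1}),
\end{equation}
and $H_r$ is a Laurent polynomial in $t$.

Fix $r$, take $R\ge r$, and write $\chi=d+r(1-g)$.
For $d\gg0$ we compute the coefficient of $T^rt^\chi$ in $(q-1)\Log\cH$ in two ways: from Theorem \ref{th:wall} and Lemma \ref{lm:DT}, and by partial fractions from \eqref{eq:H}. This gives
$$q^{-pr/2}\,\Omega_{r,d}\,(q^\chi-1)=q^{\chi+1}H_r(q^{-1})-H_r(1).$$
Tensoring with a line bundle of positive degree shows that $\Omega_{r,d}$ is periodic in $d$.
Starting from any $d$, move along an arithmetic progression on which $\Omega_{r,d}$ is constant.
In each component of $\cV$, both sides are then affine functions of $q^\chi$ that agree at infinitely many values.
Their constant terms coincide, so
$$\Omega_{r,d}=q^{pr/2}H_r(1)=q^{pr/2}\Omega_r^\circ(q,1)\qquad\text{for all }d\in\bZ.$$

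If $r$ and $d$ are coprime, then $\fM_L(r,d)$ is a $\mathbb G_m$-gerbe over $\cM_L(r,d)$.
Finite fields have trivial Brauer group, so \eqref{eq:DT} gives
$$[\cM_L(r,d)]=(q-1)[\fM_L(r,d)]=(-q^{1/2})^{\ell r^2}\Omega_{r,d}.$$
Substituting $\ell=2g-2+p$ yields the last assertion. \qed

\begin{remark}
The equality $\Omega_{r,d}=q^{pr/2}H_r(1)$, with $H_r$ defined by the first formula in \eqref{eq:H}, is the alternative formulation of \cite[\S4.3]{MO}. It is the point-counting form of \cite[Conjecture 3]{Moz}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Bri} T.~Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. \textbf{24} (2011), 969--998.
\bibitem{CDP} W.-Y.~Chuang, D.-E.~Diaconescu and G.~Pan, \emph{Wallcrossing and cohomology of the moduli space of Hitchin pairs}, Commun. Number Theory Phys. \textbf{5} (2011), arXiv:1004.4195.
\bibitem{Des} P.~Descombes, \emph{Hyperbolic localization of the Donaldson--Thomas sheaf}, arXiv:2201.12215.
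\bibitem{Gan} E.~R.~Gansner, \emph{The Hillman--Grassl correspondence and the enumeration of reverse plane partitions}, J. Combin. Theory Ser. A \textbf{30} (1981), 71--89.
\bibitem{GHS} O.~Garc\'ia-Prada, J.~Heinloth and A.~Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. \textbf{16} (2014), 2617--2668.
\bibitem{GSWZ} S.~Garoufalidis, P.~Scholze, C.~Wheeler and D.~Zagier, \emph{The Habiro ring of a number field}, arXiv:2412.04241.
\bibitem{GT} A.~M.~Garsia and G.~Tesler, \emph{Plethystic formulas for Macdonald $q,t$-Kostka coefficients}, Adv. Math. \textbf{123} (1996), 144--222.
\bibitem{GK} P.~B.~Gothen and A.~D.~King, \emph{Homological algebra of twisted quiver bundles}, J. London Math. Soc. (2) \textbf{71} (2005), 85--99.
\bibitem{HRV} T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. \textbf{174} (2008), 555--624.
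\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011), arXiv:1006.2706.
\bibitem{Mel1} A.~Mellit, \emph{Integrality of Hausel--Letellier--Villegas kernels}, Duke Math. J. \textbf{167} (2018), arXiv:1605.01299.
\bibitem{Mel2} A.~Mellit, \emph{Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)}, Invent. Math. \textbf{221} (2020), arXiv:1707.04214.
\bibitem{Mon} S.~Monavari, \emph{Double nested Hilbert schemes and the local stable pairs theory of curves}, Compos. Math. \textbf{158} (2022).
\bibitem{Moz} S.~Mozgovoy, \emph{Solutions of the motivic ADHM recursion formula}, Int. Math. Res. Not. (2012), arXiv:1104.5698.
\bibitem{MO} S.~Mozgovoy and R.~O'Gorman, \emph{Counting twisted Higgs bundles}, arXiv:1901.02439.
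\bibitem{MS} S.~Mozgovoy and O.~Schiffmann, \emph{Counting Higgs bundles and type $A$ quiver bundles}, Compos. Math. \textbf{156} (2020), arXiv:1705.04849.
\bibitem{Sch} O.~Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. (2) \textbf{183} (2016), arXiv:1406.3839.
\end{thebibliography}

\end{document}
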